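\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\m}{^{-1}}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Reducible Cannon codings]{Word metrics with no irreducible\\ Cannon coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Cannon, the elements of a hyperbolic group with a given finite generating set can be listed as geodesic words by the paths in a finite directed graph. Much of the ergodic theory of these groups would be simpler if the graph could always be taken irreducible, and it has been an open problem whether it can.

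We show that it cannot, whatever the group: every non-elementary hyperbolic group has a finite symmetric generating set for which all such graphs have at least two recurrent components. If the group has a subgroup of index two, as free groups and surface groups do, then the generating set can be chosen so as to force arbitrarily many components of maximal growth. The second result is obtained by bounding the number of these components from below by the rank of a bilinear form, which records the joint distribution of $g$ and $g\m$ at infinity and does not depend on the graph.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 20F67; 20F10; 37B10.}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a non-elementary hyperbolic group, and let $S$ be a finite symmetric generating set. It has long been known that there is a finite directed graph, with edges labelled by $S$, whose paths from an initial vertex spell exactly one geodesic word for each element of $G$. The result goes back to Cannon~\cite{cannon84}; proofs in the present generality are in~\cite{ghysharpe90}, \cite[\S3.2]{calegari13}. Such a graph is called a \newword{Cannon coding}, or a \newword{strongly Markov structure}, and it turns counting problems in $G$ into problems about a subshift of finite type.

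Perron--Frobenius theory and the thermodynamic formalism work best when this subshift is irreducible, that is, when the graph has a single recurrent component. Irreducible codings exist for a free group with a free basis, and for many Fuchsian groups with suitable generators~\cite{series81}, \cite[\S5]{gouezellalley13}. Whether one exists for every pair $(G,S)$ is recorded as unknown by Cantrell and Sert~\cite[\S2]{cantrellsert23} and by Cantrell and Pollicott~\cite[\S1]{cantrellpollicott24}, and a version of this property is Assumption~1 in the renewal theory of Ha\"{\i}ssinsky, Mathieu and M\"uller~\cite{hmm18}. It is well understood that a particular graph may be reducible; see~\cite[\S1]{calegarifujiwara10}, and~\cite[\S4.3]{coulon_et_al18} for the related coding by horofunctions. The problem is whether a better graph can always be found.

Several methods have been developed to get around the difficulty. Calegari and Fujiwara~\cite{calegarifujiwara10} observed that only the components of maximal growth matter for counting, and compared them by means of the ergodicity of the boundary action; Gou\"ezel~\cite{gouezel14} adapted their argument to random walks. Cantrell and Tanaka~\cite{cantrelltanaka22} proved that a single maximal component suffices to code the geodesic flow of $G$ in a bounded-to-one way. In the light of these results one may hope that, even if irreducibility fails, the group itself can be coded with just one maximal component.

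In this paper we answer both versions of the problem in the negative. After giving the definitions in~\S\ref{sec:automata}, we prove in Theorem~\ref{thm:two} that \emph{every} non-elementary hyperbolic group has a generating set admitting no irreducible coding. This holds even if elements are allowed to be spelled more than once. The rest of the paper concerns maximal components. In~\S\ref{sec:rank} we bound their number from below by the rank of a bilinear form on functions on the compactification of $G$. In~\S\ref{sec:blind} we construct word metrics with a \newword{blind spot}, an open set of directions that geodesics can avoid except near their endpoints. Generators pointing into a blind spot can be removed at a cost that is paid only at the two ends of a word, and in~\S\ref{sec:many} we use this to make the two ends strongly correlated. The outcome is Theorem~\ref{thm:many}: if $G$ has a subgroup of index $2$, then for every $m$ there is a generating set all of whose codings have at least $m$ maximal components.

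We now set up notation. Throughout, $G$ is a non-elementary hyperbolic group, and generating sets are finite, symmetric, and do not contain $1$. We write $|g|_S$ for the word length and, for a word metric $d$,
\[
(x|y)_w=\tfrac12\bigl(d(w,x)+d(w,y)-d(x,y)\bigr),\qquad (x|y)=(x|y)_1,\qquad d(g)=d(1,g).
\]
We will use the following facts; (1)--(3) can be found in~\cite{bridsonhaefliger99}, \cite{ghysharpe90}.
\begin{enumerate}
\item For each word metric there is an integer $\delta\ge1$ such that
\[
(x|z)_w\ge\min\set{(x|y)_w,(y|z)_w}-\delta\qquad\text{for all }x,y,z,w.
\]
A quasi-geodesic stays within bounded distance of any geodesic with the same endpoints, the bound depending only on the constants (the Morse lemma).
\item The space $\Gbar=G\cup\partial G$ is compact and metrizable, does not depend on the word metric, and carries a left action of $G$ by homeomorphisms. If $g_k\to\xi\in\partial G$, then $h_k\to\xi$ iff $(g_k|h_k)\to\infty$.
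\item The boundary $\partial G$ is perfect, hence uncountable, and every orbit in $\partial G$ of a finite-index subgroup is dense. An element of infinite order fixes exactly two points of $\partial G$. Torsion subgroups of $G$ are finite.
\item For each $S$ there are $\lambda_S>1$ and $C$ such that, for every $k$,
\[
\lambda_S^k\le\#\set{g:|g|_S=k}\le\#\set{g:|g|_S\le k}\le C\lambda_S^k.
\]
The lower bound comes from submultiplicativity, and the upper one is due to Coornaert~\cite{coornaert93}.
\item $G$ has a largest finite normal subgroup. If it is trivial, then infinitely many conjugacy classes consist of elements $a$ of infinite order whose maximal elementary subgroup is $\angles{a}$; this means that $va^jv\m\in\angles{a}$, with $j\ne0$, implies $v\in\angles{a}$. See~\cite[\S3]{olshanskii93}, \cite[\S5]{hull16}.
\end{enumerate}

\section{Automata and their components}\label{sec:automata}

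Since our results are lower bounds, we adopt a generous definition.

\begin{definition}
An \newword{automaton} over $S$ is a finite directed graph $\Acal$ with edges labelled by elements of $S$, together with a set of initial vertices and a set of final vertices. A path is \newword{accepted} if it goes from an initial vertex to a final one; we assume that every vertex lies on an accepted path. The \newword{value} of a path, or of a word, is the product of its letters in $G$.

We call $\Acal$ \newword{geodesic} if every accepted path spells a geodesic word. We call it \newword{injective}, or \newword{surjective}, if the map from accepted paths to their values in $G$ is so. A \newword{coding} of $(G,S)$ is a geodesic automaton which is both injective and surjective.
\end{definition}

We require neither determinism nor closure under prefixes. Cannon's codings are those with one initial vertex and all vertices final, so every $(G,S)$ has a coding.

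\begin{definition}
A \newword{component} of $\Acal$ is a maximal strongly connected subgraph containing at least one edge. A component of a geodesic injective automaton is \newword{maximal} if its adjacency matrix has spectral radius $\lambda_S$.
\end{definition}

Some authors call a coding irreducible if it becomes strongly connected when the initial vertex is deleted, and others if its recurrent vertices span a strongly connected graph. In either case it has exactly one component.

\begin{example}
Let $G=\PSL_2\Zbb=\angles{s,r\mid s^2=r^3=1}$, let $x=rs$, $y=r^2s$, and let $S=\set{x^{\pm1},y^{\pm1}}$. Write $\|g\|$ for the number of syllables $r^{\pm1}$ in the normal form of~$g$. This function is subadditive and equals $1$ on $S$. A product of a positive and a negative letter, in either order, has $\|\cdot\|\le1$. It follows that each positive word is the only geodesic word for its value, that the same is true of negative words, and that $\lambda_S=2$. In any coding the positively labelled edges therefore contain a strongly connected subgraph of spectral radius $2$, which by the Perron--Frobenius theorem is a whole component. The negative edges give a second one.
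\end{example}

This example depends on the torsion in the group, and the constructions below work by other means. Two of them need the following standard local-to-global principle, whose proof we include for the sake of the constants.

\begin{lemma}\label{lem:local}
Let $d,\delta$ be as in~\S\ref{sec:intro}(1), and let $(v_i)_{i\in\Zbb}$ satisfy $(v_{i-1}|v_{i+1})_{v_i}\le W$ and $d(v_i,v_{i+1})>2W+3\delta$ for every $i$. Then $(v_k|v_j)_{v_i}\le W+2\delta$ whenever $k<i<j$.
\end{lemma}
\begin{proof}
We show by induction on $j-i\ge1$ that
\[
(v_{i+1}|v_j)_{v_i}>W+2\delta,\qquad (v_{i-1}|v_j)_{v_i}\le W+\delta.
\]
Both are clear if $j=i+1$. Otherwise the first follows from the inductive hypothesis and the identity $(v_{i+1}|v_j)_{v_i}+(v_i|v_j)_{v_{i+1}}=d(v_i,v_{i+1})$, and the second follows from the first by applying~\S\ref{sec:intro}(1) to $v_{i-1},v_j,v_{i+1}$. By symmetry, $(v_{i-1}|v_k)_{v_i}>W+2\delta$ for $k<i$. We conclude by applying~\S\ref{sec:intro}(1) to $v_{i-1},v_k,v_j$.
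\end{proof}

\section{At least two components}\label{sec:two}

\begin{theorem}\label{thm:two}
Every non-elementary hyperbolic group has a generating set $S$ such that every geodesic surjective automaton over $S$ has at least two components. In particular, $(G,S)$ has no irreducible coding.
\end{theorem}

The set $S$ will be a ball with two elements removed. The removal makes certain powers of an element $a$ one letter longer than they would otherwise be. We will see that few geodesic words can afford such a waste, whereas an automaton with a single component would spread it to a positive proportion of the group. We first choose $a$, and the metric in which the ball is taken.

\begin{lemma}\label{lem:axis}
Assume that $G$ has no nontrivial finite normal subgroup. Then there are a generating set $T$ and an element $a\in T$ with the following properties.
\begin{itemize}
\item[(i)] For $N\ge1$, the word $a^N$ is the only word over $T$ of length at most $N+1$ whose value is $a^N$.
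\item[(ii)] For every $C$ there is $C'$ such that, for every $N\ge1$, a $T$-path of length at most $N+C$ from $1$ to $a^N$ lies in $\set{1,a,\ldots,a^N}$ at all but at most $C'$ times.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a generating set $T_0$, with length $|\cdot|$ and constant $\delta$. Choose $a$ as in~\S\ref{sec:intro}(5), shortest in its conjugacy class, with $|a|>32\delta+3$. Write $a=uv$ with $|u|=\lfloor|a|/2\rfloor$ and $|u|+|v|=|a|$. Since $vu$ is conjugate to $a$, we have
\[
0=(v\m|u)\ge\min\set{(v\m|a\m),(a\m|a),(a|u)}-2\delta=\min\set{|v|,(a\m|a),|u|}-2\delta,
\]
so that $(a\m|a)\le2\delta$. Lemma~\ref{lem:local}, applied to the powers of $a$, gives $|a^{i+j}|\ge|a^i|+|a^j|-8\delta$ for $i,j\ge1$. Hence $\ell=\lim_j|a^j|/j$ satisfies
\[
j\ell\le|a^j|\le j\ell+8\delta\quad(j\ge0),\qquad \ell\ge|a|-8\delta>3(8\delta+1).
\]

Let $T=T_0\cup\set{a^{\pm1}}$. Consider a word over $T$ of length at most $N+C$ and value $a^N$, and let $i$ be the number of its letters in $T_0$. The other letters form at most $i+1$ runs, so
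\[
N\ell\le|a^N|\le(N+C-i)\ell+8\delta(i+1)+i.
\]
Thus $(i-C)\ell<(i+1)\ell/3$, that is,
\begin{equation}\label{eq:few}
2i<3C+1.
\end{equation}
For $C=1$ we get $i\le1$. If $i=1$, then the letter in $T_0$ is a nontrivial power of $a$, which is impossible as $\ell>1$. So $i=0$, and (i) follows. In particular, $1,a,\ldots,a^N$ is a $T$-geodesic.

Let now $(v_t)$ be a path as in (ii). Then $|v_t\m v_{t'}|_T\ge|t-t'|-C$, so no vertex is visited more than $C+1$ times. By the Morse lemma there is a finite set $D\subset G$, independent of $N$ and of the path, such that every $v_tD$ meets $\angles{a}$. If $va^jb$ and $va^{j'}b$ both belong to $\angles{a}$, with $j\ne j'$, then $va^{j-j'}v\m\in\angles{a}$ and hence $v\in\angles{a}$. Therefore each left coset $v\angles{a}\ne\angles{a}$ contains at most $\#D$ vertices of the path. By~\eqref{eq:few} the path meets boundedly many cosets, so it spends a bounded time outside $\angles{a}$. Finally, by (i), it can be at a negative power of $a$ only within $C$ steps of its start, and at a power greater than $N$ only within $C$ steps of its end.
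\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Assume first that $G$ has no nontrivial finite normal subgroup. Let $T,a$ be as in Lemma~\ref{lem:axis}, and let $d$ be the word metric of $T$. Choose $n\ge3$ with $\lambda_T^n>2\#T$, and set
\[
S=\set{g:1\le d(g)\le n}\setminus\set{a^{n-1},a^{1-n}}.
\]
For a word $w$ over $S$ of length $l$ and value $g$, we call $\sigma(w)=nl-d(g)\ge0$ the \newword{waste} of $w$. By the triangle inequality, $\sigma(ww')\ge\sigma(w)+\sigma(w')$. We need two observations.

\begin{itemize}
\item[(A)] \emph{If $N=nk-1$ with $k\ge1$, then $|a^N|_S=k+1$.} The word $(a^n)^{k-1}\cdot a^{n-2}\cdot a$ gives the upper bound. Suppose that $a^N$ is a product of at most $k$ elements of $S$, and write each of them as a geodesic word over $T$. The resulting word has length at most $N+1$, so it is $a^N$. The factors are then positive powers of $a$, with exponents at most $n$ adding up to $nk-1$. One of them must be $a^{n-1}$, which is not in~$S$.

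\item[(B)] \emph{The $S$-geodesic words of length at most $l$ and waste at least $n$ have at most $2(2\#T)^l$ distinct values.} Let $g$ be such a value, and write $d(g)=nk-r$ with $0\le r<n$. The condition on the waste says that $k<|g|_S\le l$. Take a $T$-geodesic word for $g$ and cut it into $k-1$ pieces of length $n$ and one of length $n-r$. The pieces cannot all be in $S$. So $r=1$, and the short piece has value $a^{\pm(n-1)}$ in each of its $k$ possible positions. Therefore
\[
g=a^{\pm(n-1)}\,t_1\,a^{\pm(n-1)}\cdots t_{k-1}\,a^{\pm(n-1)},\qquad t_i\in T,
\]
which leaves at most $(2\#T)^k$ possibilities for each $k$.
\end{itemize}

We prove slightly more than stated. Let $\Acal$ be a surjective automaton over $S$ whose accepted words \emph{of length at least $3$} are geodesic, and let $V$ be its number of vertices. Since $G$ is infinite, $\Acal$ has a component; suppose that it has only one.

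Let $C'$ be given by Lemma~\ref{lem:axis}(ii) for $C=n+1$. Fix $k>V+C'+3$ and an accepted path with value $a^N$, where $N=nk-1$. By (A) it has length $k+1$, so it expands to a $T$-path of length at most $N+n+1$. A vertex of $\Acal$ outside the component is visited at most once. Hence there is a time at which our path is at a vertex $q$ of the component, and the word read so far has value $a^s$ with $0\le s\le N$. Let $u$ and $v$ be the words read before and after that time. Then
\[
\sigma(u)+\sigma(v)=n(k+1)-s-(N-s)=n+1.
\]
For every word $w$ read along a loop at $q$, the word $uwv$ is accepted, is geodesic, and has waste greater than $n$. By (B), the loops at $q$ of length at most $l$ have $O\bigl((2\#T)^l\bigr)$ distinct values.

On the other hand, a long accepted path consists of a path in the component, preceded and followed by at most $V$ edges. The middle part becomes a loop at $q$ when at most $V$ edges are added at each end. So, for large $l$, every element of $S$-length $l$ has the form $bgb'$, where $|b|_S,|b'|_S\le2V$ and $g$ is the value of a loop at $q$ of length at most $l+2V$. There are thus $O\bigl((2\#T)^l\bigr)$ elements of $S$-length $l$. But all elements with $d(g)=nl$ have $S$-length $l$, and there are at least $\lambda_T^{nl}$ of them. This contradicts the choice of $n$.

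In the general case, let $Z$ be the largest finite normal subgroup of $G$. Apply the above to $G/Z$, and let $S$ be the full preimage in $G$ of the generating set so obtained. An element outside $Z$ has the same length as its image, and an element of $Z$ has length at most $2$. Hence projecting the labels of a geodesic surjective automaton over $S$ gives an automaton of the kind just considered, with the same underlying graph.
\end{proof}

\begin{example}
In the free group on $a,b$, the conclusions of Lemma~\ref{lem:axis} hold for $T=\set{a^{\pm1},b^{\pm1}}$, because the Cayley graph is a tree. Since $3^3>8$, we may take $n=3$. So the $50$ nontrivial reduced words of length at most $3$ other than $a^{\pm2}$ form a generating set with no irreducible coding.
\end{example}

\section{The rank of a coding}\label{sec:rank}

The argument of \S\ref{sec:two} rests on a set of elements of small growth, and says nothing about maximal components. To count those we look at the two ends of a typical element. If $g$ is long, then the position of $g$ in $\Gbar$ is nearly determined by its first letters, and that of $g\m$ by its last letters. A long path in a strongly connected graph forgets where it started, up to a period, so each maximal component contributes one product measure to the average distribution of $(g,g\m)$.

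Let $C(\Gbar)$ be the space of real continuous functions on $\Gbar$. The \newword{rank} of a bilinear form $Q$ on $C(\Gbar)$ is the supremum of the ranks of the finite matrices $\bigl(Q(f_i,f'_j)\bigr)$. The following is an asymptotic relative of the rank bound for the number of states of an unambiguous automaton~\cite{schmidt78}. The first step of the proof, which derives semisimplicity from Coornaert's estimate, is due to Calegari and Fujiwara~\cite{calegarifujiwara10}.

\begin{lemma}\label{lem:rank}
Let $\Acal$ be a geodesic injective automaton over $S$ with $m$ maximal components, and let $Y\subseteq G$ be the set of values of its accepted paths. There is an even integer $p\ge2$ such that, for every $r\in\Zbb/p\Zbb$ and $f,f'\in C(\Gbar)$, the limit
\[
Q_r(f,f')=\lim_{\substack{k\to\infty\\ k\equiv r\bmod p}}\lambda_S^{-k}\sum_{g\in Y,\ |g|_S=k}f(g)f'(g\m)
\]
exists. Each $Q_r$ has finite rank, and $\sum_rQ_r$ has rank at most $m$.
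\end{lemma}
\begin{proof}
Write $\lambda=\lambda_S$, and let $A$ be the adjacency matrix of $\Acal$. The paths of length $k$ between two given vertices extend, by a fixed prefix and a fixed suffix, to accepted paths with distinct values. By~\S\ref{sec:intro}(4), the sequence $\lambda^{-k}A^k$ is bounded. So no eigenvalue of $A$ exceeds $\lambda$ in modulus, and those of modulus $\lambda$ are semisimple. By the Perron--Frobenius theorem, applied to each component, the latter are $\lambda$ times roots of unity, and $\lambda$ itself has multiplicity $m$. Hence, for a suitable even $p$, the sequence $\lambda^{-k}A^k$ converges along each residue class $r$ modulo $p$ to a matrix $P_r$. The average $p\m\sum_rP_r$ is the spectral projection for $\lambda$, and has rank $m$.

Fix a multiple $l$ of $p$. Given an accepted path of length $k\ge2l$ and value $g$, let $\alpha$ and $\beta$ be the values of its first $l$ and last $l$ edges. As $\Acal$ is geodesic, $(g|\alpha)=(g\m|\beta\m)=l$. By~\S\ref{sec:intro}(2) and compactness,
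\[
\bigl|f(g)f'(g\m)-f(\alpha)f'(\beta\m)\bigr|\le\varepsilon_l,
\]
where $\varepsilon_l$ depends only on $l,f,f'$ and tends to $0$ as $l\to\infty$. The sum of $f(\alpha)f'(\beta\m)$ over all accepted paths of length $k$ is $u_l(f)A^{k-2l}v_l(f')$. Here $u_l(f)$ is the row vector whose entry at $q$ is the sum of $f(\alpha)$ over the paths of length $l$ from an initial vertex to~$q$, and the column vector $v_l(f')$ is defined likewise.

By~\S\ref{sec:intro}(4), the expression under the limit differs from $\lambda^{-k}u_l(f)A^{k-2l}v_l(f')$ by at most $C\varepsilon_l$, for all $k\ge2l$. Therefore the limit exists, and
\[
Q_r(f,f')=\lim_{l\to\infty}\lambda^{-2l}u_l(f)P_rv_l(f').
\]
A bound on the rank is expressed by the vanishing of minors, so it passes to pointwise limits. This gives both rank statements.
\end{proof}

\begin{remark}
For a cocompact action on a $\mathrm{CAT}(-1)$ space with non-arithmetic length spectrum, the analogous limit distribution of $(g,g\m)$ is a single product measure~\cite{roblin03}. We are going to show that word metrics can be very far from this behaviour.
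\end{remark}

\section{Blind spots}\label{sec:blind}

From now on $H$ is a subgroup of index $2$ in $G$. We call the elements of $H$ \newword{even}, and the others \newword{odd}. For a generating set of odd elements, the parity of an element is the parity of its length.

\begin{definition}\label{def:blind}
An open set $B\subset\Gbar$ meeting $\partial G$ is a \newword{blind spot} for the generating set $T$ if there is an integer $N_0\ge1$ with the following property. Every $g\in G$ is the endpoint of a $T$-geodesic $1=v_0,v_1,\ldots,v_N=g$ such that
\[
v_i\m v_j\notin B\qquad\text{whenever $N_0\le i\le N-N_0$ and $0\le j\le N$.}
\]
\end{definition}

A free basis has no blind spots, since in a tree there is only one geodesic to choose from, and it may contain any reduced word.

\begin{theorem}\label{thm:blind}
There is a generating set of $G$ which consists of odd elements and has a blind spot.
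\end{theorem}

The generating set will be the odd part of a large ball, with the elements pointing in one narrow range of directions removed. We set it up in the next paragraphs, and prove the theorem after two lemmas.

Fix a generating set $T_0$ of odd elements; one is obtained from any generating set by multiplying the even generators by an odd generator and adding inverses. Let $\rho$ be its word metric, $|\cdot|$ its length, and $\delta$ its constant. Until the end of Lemma~\ref{lem:taut}, Gromov products refer to $\rho$.

By~\S\ref{sec:intro}(3) there is $\xi\in\partial G$ which is fixed by no element of infinite order, and its stabilizer is finite. Let $K$ be a positive even integer larger than the length of every element of this stabilizer. Choose a $\rho$-geodesic ray $1=r_0,r_1,\ldots$ converging to~$\xi$. For $h\in G$, the sequence of half-integers $(h|r_j)$ is nondecreasing and bounded by $|h|$; let $\beta(h)$ be its eventual value. For an integer $L$, set
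\[
O=\set{h\in G:\beta(h)\ge L}.
\]
We fix $L>3K+1$ so large that $xO\cap O=\emptyset$ whenever $K\le|x|\le3K$. This is possible, for otherwise there would be one such $x$ and a sequence $h_k$ with $\beta(h_k),\beta(xh_k)\to\infty$. Then both $h_k$ and $xh_k$ would converge to $\xi$, and $x$ would fix $\xi$. The set $O$ has the following properties.
\begin{itemize}
\item[(O1)] If $|h|\le3K+1$, then $h\notin O$.
\item[(O2)] If $h\notin O$ and $h'$ lies on a $\rho$-geodesic from $1$ to $h$, then $h'\notin O$. Indeed, $(h'|z)\le(h|z)$ for every $z$.
\item[(O3)] If $K\le\rho(y,y')\le3K$ and $z\in G$, then $y\m z$ and $(y')\m z$ are not both in $O$.
\end{itemize}
Put $\kappa=6K+1$, choose an integer $W>112\kappa+3\delta+L$, put $R=14W$, and define
\[
T=\set{h\text{ odd}:|h|\le R,\ h\notin O,\ h\m\notin O}.
\]
This set is symmetric and contains $T_0$. The first lemma says that the missing directions can be dodged by moving vertices a bounded distance.

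\begin{lemma}\label{lem:surgery}
Let $(y,v)$ and $(z,w)$ be $T$-edges, with $y\m z$ odd. Let $u$ be a vertex on a $\rho$-geodesic from $y$ to $v$, and $u'$ a vertex on a $\rho$-geodesic from $z$ to $w$. If $\rho(u,u')\le R-2\kappa$, then there is a $T$-path $y,y',z',z$ with $\rho(u,y')\le\kappa$ and $\rho(u',z')\le\kappa$.
\end{lemma}
\begin{proof}
We first select four candidates for $y'$. If $\rho(y,u)\ge3K+1$, let $j$ be the largest odd integer not exceeding $\rho(y,u)$, and take the points of the given geodesic at distance $j$, $j-K$, $j-2K$, $j-3K$ from $y$. Otherwise take $yr_1$, $yr_{K+1}$, $yr_{2K+1}$, $yr_{3K+1}$. In both cases the candidates are within $\kappa$ of $u$, and their mutual distances are between $K$ and $3K$. For each of them $y\m y'$ is odd, has length at most $R$, and is outside $O$, by (O2) in the first case and by (O1) in the second. By (O3), at most one candidate has $(y')\m y\in O$. So we may keep three candidates which are $T$-neighbours of $y$.

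In the same way we obtain three candidates for $z'$. By (O3), among the nine pairs $(y',z')$ at most three have $(y')\m z'\in O$, and at most three have $(z')\m y'\in O$. For any remaining pair, $(y')\m z'$ is odd and has length at most $\rho(u,u')+2\kappa\le R$, so it belongs to $T$.
\end{proof}

The \newword{energy} of a finite $T$-path $(v_i)$ is the sum of the squares of the numbers $l_i=\rho(v_{i-1},v_i)$. A $T$-geodesic is \newword{taut} if it has least energy among the $T$-geodesics with the same endpoints. Subpaths, reversals and translates of taut paths are taut. A bi-infinite path is taut if all its finite subpaths are.

\begin{lemma}\label{lem:taut}
There is no taut path $(v_i)_{i\in\Zbb}$ with $v_0=1$ and $v_j\to\xi$ as $j\to+\infty$.
\end{lemma}
\begin{proof}
We prove that every bi-infinite taut path satisfies, for all $i$,
\[
\text{(a) }(v_{i-1}|v_{i+1})_{v_i}<W,\qquad
\text{(b) }|l_i-l_{i+1}|<2W,\qquad
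\text{(c) }l_i\ge3W.
\]

For (a) and (b) we use the same move. Suppose that $l_1\ge W$, and let $u$ be the point at distance $W$ from $v_1$ on a $\rho$-geodesic from $v_0$ to $v_1$. Suppose also that $\rho(u,v_2)\le R-2\kappa$. Applying Lemma~\ref{lem:surgery} to the edges $(v_0,v_1)$, $(v_3,v_2)$, with $u'=v_2$, we get another $T$-geodesic from $v_0$ to $v_3$. Its steps exceed $l_1-W$, $\rho(u,v_2)$, $l_3$ by at most $\kappa$, $2\kappa$, $\kappa$, respectively. All these lengths are at most $R$, so the excesses contribute at most $8\kappa R=112\kappa W<W^2$ to the energy. By tautness,
\begin{equation}\label{eq:energy}
l_1^2+l_2^2<(l_1-W)^2+\rho(u,v_2)^2+W^2.
\end{equation}

Suppose that (a) fails, say at $i=1$. Then $l_1\ge W$, and $(u|v_0)_{v_1}=W$ gives $(u|v_2)_{v_1}\ge W-\delta$. Hence $\rho(u,v_2)\le l_2-W+2\delta\le l_2-2\kappa$. So~\eqref{eq:energy} holds, and yields $l_1^2<(l_1-W)^2+W^2$, which is false.

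Suppose that (b) fails. Shifting and reversing the path, we may assume that $l_2\le l_1-2W$. Then $\rho(u,v_2)\le l_2+W\le R-W$. So~\eqref{eq:energy} holds, and yields $2W(l_1-l_2)<3W^2$, which is again false.

Suppose that (c) fails, say at $i=3$. By (b) we have $\rho(v_1,v_4)<5W+3W+5W\le R-2\kappa$. Lemma~\ref{lem:surgery}, applied to $(v_0,v_1)$, $(v_5,v_4)$ with $u=v_1$ and $u'=v_4$, joins $v_0$ to $v_5$ in three steps. This is impossible, as the path is a $T$-geodesic.

Let now $v_0=1$ and $v_j\to\xi$. By (a), (c) and Lemma~\ref{lem:local}, for $j\ge2$ we have
\[
(v_1|v_j)=l_1-(v_0|v_j)_{v_1}\ge2W-2\delta.
\]
Since $(v_j|r_j)\to\infty$, it follows that $\beta(v_1)\ge2W-3\delta\ge L$. Thus $v_1\in O$, contradicting $v_1\in T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
Let $B_1\supseteq B_2\supseteq\cdots$ be a basis of open neighbourhoods of $\xi$ in $\Gbar$, none containing $1$. Suppose that for every $k$ there is a taut path which reaches $1$ after at least $k$ steps, and ends at a point $h_k\in B_k$. Then $h_k\to\xi$, and a subsequence of these paths converges to a bi-infinite taut path $(v_i)$ with $v_0=1$. For each $j\ge0$ and all large $k$ in the subsequence, the Gromov product of $v_j$ and $h_k$ in the metric of $T$ equals $j$. Hence $v_j\to\xi$, contradicting Lemma~\ref{lem:taut}.

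So there is a $k$ for which no such path exists. Take $B=B_k$ and $N_0=k$, and join $1$ to $g$ by a taut path. The condition in Definition~\ref{def:blind} follows for $j>i$ by translating the path by $v_i\m$, and for $j<i$ by reversing it as well.
\end{proof}

\section{Arbitrarily many maximal components}\label{sec:many}

\begin{theorem}\label{thm:many}
Let $G$ be a non-elementary hyperbolic group having a subgroup of index $2$, and let $m\ge1$. Then $G$ has a generating set $S$ such that every coding of $(G,S)$ has at least $m$ maximal components.
\end{theorem}

The theorem applies to free groups of finite rank at least $2$, to fundamental groups of closed hyperbolic surfaces, and more generally to all non-elementary hyperbolic groups with infinite abelianization. It also applies to all non-elementary hyperbolic Coxeter groups.

Here is the idea. We start from a large ball in a metric with a blind spot. We shorten all odd generators by a fixed amount $c$, and we shorten the even generators that point into the blind spot by an amount that depends on their direction. If the two ends of an even element point in directions with penalties $a$ and $b$, then a word for it may either pay both penalties, or begin and end with odd letters and pay $2c$. The total cost $\min\set{a+b,2c}$ ties the two ends together, and gives a form of large rank.

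We proceed in three stages. We first choose the directions so that the original metric cannot tell them apart statistically. We then define $S$ and compute its word length, and finally apply Lemma~\ref{lem:rank}.

Let $T$, $B$, $N_0$ be given by Theorem~\ref{thm:blind}. In this section $d$ is the word metric of $T$, Gromov products and $\delta$ refer to $d$, and $\lambda=\lambda_T$. Let $p$ and $Q_r$ be given by Lemma~\ref{lem:rank} for some coding of $(G,T)$. The forms $Q_r$ are symmetric, because spheres are invariant under inversion. They have finite rank, so
\[
\Ncal=\set{f\in C(\Gbar):Q_r(f,\cdot)=0\text{ for every }r}
\]
has finite codimension.

For an open set $U$, let $V(U)$ be the image in $C(\Gbar)/\Ncal$ of the space of functions whose closed support lies in $U$. Among the open subsets of $B$ that meet $\partial G$, fix one, $U$, for which $\dim V(U)$ is least. Then
\begin{equation}\label{eq:same}
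V(U')=V(U)\qquad\text{for every open $U'\subseteq U$ meeting $\partial G$.}
\end{equation}
Fix $f\ge0$ with support in $U$, such that $f\ge1$ on an open set $U^+$ meeting $\partial G$. For even $x\ge0$, define
\[
F(x)=\sum_{j\ge x,\ j\text{ even}}\lambda^{-j}Q_{-j}(f,f).
\]
The function $F$ is nonincreasing, and $F(x+p)=\lambda^{-p}F(x)$. If $f',f''$ are congruent to $f$ modulo $\Ncal$, then summing over spheres and using~\S\ref{sec:intro}(4) to dominate the terms we get
\begin{equation}\label{eq:F}
\lim_{\substack{N\to\infty\\ p\mid N}}\lambda^{-N}\sum_{g\in H,\ d(g)\le N-x}f'(g)f''(g\m)=F(x).
\end{equation}

\begin{lemma}\label{lem:positive}
For every even $x\ge0$ we have $F(x)>F(x+p)>0$.
\end{lemma}
\begin{proof}
It suffices to show that $F(0)>0$. By~\S\ref{sec:intro}(3) and compactness, there is a finite $D\subset H$ such that the sets $u\m U^+$, $u\in D$, cover $\partial G$. We claim that for all but finitely many $g$ there are $u,v\in D$ such that $ugv\m$ and its inverse both lie in $U^+$. If not, there is a sequence of exceptions with $g_k\to\eta$ and $g_k\m\to\eta'$, where $\eta,\eta'\in\partial G$. Choose $u,v\in D$ with $u\eta,v\eta'\in U^+$. Then $ug_kv\m\to u\eta$ and $vg_k\m u\m\to v\eta'$, a contradiction.

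The resulting map $g\mapsto ugv\m$ preserves parity, changes lengths by a bounded amount, and is at most $(\#D)^2$-to-one. A sphere of even radius $N$ consists of at least $\lambda^N$ even elements. Hence the limit in~\eqref{eq:F}, with $f'=f''=f$ and $x=0$, is positive.
\end{proof}

We can now define $S$. Fix an odd integer $c\ge2m+p$. Since $\partial G$ is perfect, there are pairwise disjoint open sets $U_a\subseteq U$, indexed by $a\in\set{0,2,4,\ldots,2c}$, each meeting $\partial G$. By~\eqref{eq:same}, there is a function $f_a$ with support in $U_a$ which is congruent to $f$ modulo $\Ncal$; it need not be nonnegative. By~\S\ref{sec:intro}(2) and the compactness of the supports, there is $N_1\ge1$ such that, for all $a$ and all $g,h\in G$,
\begin{equation}\label{eq:inside}
f_a(g)\ne0\ \text{ and }\ (g|h)\ge N_1\quad\Longrightarrow\quad h\in U_a.
\end{equation}
Let $\pi(h)=a$ if $h\in U_a$, and $\pi(h)=0$ if $h$ is in none of these sets. The \newword{penalty} of $h$ is
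\[
\omega(h)=\begin{cases}
\pi(h)+\pi(h\m),&\text{if $h$ is even;}\\
c,&\text{if $h$ is odd.}
\end{cases}
\]
Choose a multiple $n$ of $p$ with $n>2(N_0+N_1+\delta)+4c$, and set
\[
S=\set{h\ne1:d(h)+\omega(h)\le n}.
\]
This is a finite symmetric set containing $T$.

\begin{lemma}\label{lem:length}
Let $g$ be even, with $d(g)\ge3n$ and $f_a(g)f_b(g\m)\ne0$. Then, for every integer $k$,
\[
|g|_S\le k\quad\iff\quad d(g)\le nk-\min\set{a+b,2c}.
\]
\end{lemma}
\begin{proof}
Let $g=s_1\cdots s_l$ with $s_i\in S$ and $l\le k$; necessarily $l\ge3$. If some $s_i$ is odd, then at least two are, and $d(g)\le nl-2c$. Suppose then that all letters are even. We claim that, for even $s\in S$ and $g'\in G$,
\begin{equation}\label{eq:first}
(g|g')\ge N_1+\delta\quad\Longrightarrow\quad d(g')\le d(s\m g')+n-a.
\end{equation}
Indeed, if $(g'|s)\ge N_1+\delta$, then $(g|s)\ge N_1$, so $s\in U_a$ by~\eqref{eq:inside}, and $d(s)\le n-a$. Otherwise
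\[
d(g')-d(s\m g')=2(g'|s)-d(s)\le2(N_1+\delta)\le n-a.
\]
This proves~\eqref{eq:first}, and the same holds with $g\m,b$ in place of $g,a$. Taking $g'=g$ and $s=s_1$ we get
\[
d(g)\le d(s_2\cdots s_l)+n-a.
\]
Now take $g'=(s_2\cdots s_l)\m=g\m s_1$ and $s=s_l\m$. Since $(g\m|g')\ge d(g)-d(s_1)\ge2n$, we get
\[
d(s_2\cdots s_l)\le d(s_2\cdots s_{l-1})+n-b.
\]
Together these give $d(g)\le nl-a-b$, and the left-to-right implication follows.

Conversely, let $N=d(g)$ satisfy the inequality on the right. Put $(a',b')=(a,b)$ if $a+b\le2c$, and $(a',b')=(c,c)$ otherwise. Take a geodesic $v_0,\ldots,v_N$ from $1$ to $g$ as in Definition~\ref{def:blind}. Cut from it an initial piece of length $n-a'$ and a final piece of length $n-b'$. What remains has length $N-2n+a'+b'$, which is positive, even, and at most $(k-2)n$. Cut it into at most $k-2$ pieces of even length at most $n$. It suffices to show that the value of every piece is in $S$.

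All cuts are at distance at least $N_0$ from both ends. So, if $s$ is the value of a middle piece, neither $s$ nor $s\m$ is in $B$, and $\omega(s)=0$. Let $s$ be the value of the initial piece. If $a'=c$, then $s$ is odd and $\omega(s)=c$. If $a'=a$, then $s$ is even, $s\m\notin B$, and $s\in U_a$ by~\eqref{eq:inside}, because $(g|s)=n-a\ge N_1$; hence $\omega(s)=a$. In both cases $d(s)+\omega(s)=n$. The inverse of the value of the final piece lies on a geodesic from $1$ to $g\m$, and is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Lemma~\ref{lem:length} and~\eqref{eq:F}, and since the finitely many $g$ with $d(g)<3n$ do not affect the limit,
\begin{equation}\label{eq:M}
\lim_{k\to\infty}\lambda^{-nk}\sum_{g\in H,\ |g|_S\le k}f_a(g)f_b(g\m)=F\bigl(\min\set{a+b,2c}\bigr)=:M_{ab}.
\end{equation}
These limits are nonzero, so $\lambda_S\ge\lambda^n$. As $d(g)\le n|g|_S$, we have $\lambda_S=\lambda^n$.

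We estimate the rank of the matrix $M$. Let $x_0$ be the largest even integer less than $2c$ with $F(x_0)>F(2c)$. By Lemma~\ref{lem:positive} it exists, and $x_0\ge2c-p$. Consider the matrix with entries $M_{ab}-F(2c)$, for $a,b\in\set{0,2,\ldots,x_0}$. Its entries vanish when $a+b>x_0$ and are positive when $a+b=x_0$, so it is invertible, of size $x_0/2+1$. Subtracting a constant from all entries changes the rank by at most~$1$, and therefore
\begin{equation}\label{eq:big}
\rank M\ge x_0/2\ge c-p/2\ge2m.
\end{equation}

Let now $\Acal$ be any coding of $(G,S)$, and let $m'$ be its number of maximal components. We modify it so that it accepts only the even elements. Form the graph with vertices $(q,e)$, where $q$ is a vertex of $\Acal$ and $e\in\Zbb/2\Zbb$. For each edge from $q$ to $q'$ labelled $s$, draw an edge labelled $s$ from $(q,e)$ to $(q',e)$ if $s$ is even, and to $(q',e+1)$ if $s$ is odd. Declare $(q,0)$ initial, or final, whenever $q$ is, and delete the vertices lying on no accepted path. The result is a geodesic injective automaton $\Acal'$ whose set of values is $H$.

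Before the deletion, the preimage of a component of $\Acal$ is a two-sheeted covering of it. Every edge of this preimage lies on a cycle, because any cycle traversed twice lifts to a cycle. So the preimage is a disjoint union of one or two components, each having the same spectral radius as the component below. Every component upstairs arises in this way, and the deletion can only remove whole components. Hence $\Acal'$ has at most $2m'$ maximal components.

Let $Q'_r$ be the forms that Lemma~\ref{lem:rank} attaches to $\Acal'$. Subtracting the sums for $k$ and $k-1$ in~\eqref{eq:M}, we find
\[
Q'_r(f_a,f_b)=(1-\lambda_S\m)M_{ab}\qquad\text{for every $r$.}
\]
Thus $M$ is a nonzero multiple of a matrix of values of $\sum_rQ'_r$, and $\rank M\le2m'$. By~\eqref{eq:big}, $m'\ge m$.
\end{proof}

The subgroup of index $2$ is what forces odd letters to come in pairs, and so what makes the choice at one end of a word depend on the other end. For a group with no such subgroup Theorem~\ref{thm:two} still gives a generating set with no irreducible coding, but we do not know whether there is always one that requires two maximal components.

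\begin{thebibliography}{99}

\bibitem{bridsonhaefliger99}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}, volume 319 of {\em Grundlehren der Mathematischen Wissenschaften}.
\newblock Springer, 1999.

\bibitem{calegari13}
D.~Calegari.
\newblock The ergodic theory of hyperbolic groups.
\newblock In {\em Geometry and topology down under}, volume 597 of {\em Contemp. Math.}, pages 15--52. Amer. Math. Soc., 2013.

\bibitem{calegarifujiwara10}
D.~Calegari and K.~Fujiwara.
\newblock Combable functions, quasimorphisms, and the central limit theorem.
\newblock {\em Ergodic Theory Dynam. Systems}, 30(5):1343--1369, 2010.

\bibitem{cannon84}
J.~W. Cannon.
\newblock The combinatorial structure of cocompact discrete hyperbolic groups.
\newblock {\em Geom. Dedicata}, 16(2):123--148, 1984.

\bibitem{cantrellpollicott24}
S.~Cantrell and M.~Pollicott.
\newblock Central limit theorems for {G}reen metrics on hyperbolic groups.
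\newblock \texttt{arXiv:2404.11512}, 2024.

\bibitem{cantrellsert23}
S.~Cantrell and C.~Sert.
\newblock Counting and boundary limit theorems for representations of {G}romov-hyperbolic groups.
\newblock \texttt{arXiv:2201.00737}, 2022.

\bibitem{cantrelltanaka22}
S.~Cantrell and R.~Tanaka.
\newblock Invariant measures of the topological flow and measures at infinity on hyperbolic groups.
\newblock \texttt{arXiv:2206.02282}, 2022.

\bibitem{coornaert93}
M.~Coornaert.
\newblock Mesures de {P}atterson--{S}ullivan sur le bord d'un espace hyperbolique au sens de {G}romov.
\newblock {\em Pacific J. Math.}, 159(2):241--270, 1993.

\bibitem{coulon_et_al18}
R.~Coulon, F.~Dal'Bo, and A.~Sambusetti.
\newblock Growth gap in hyperbolic groups and amenability.
\newblock {\em Geom. Funct. Anal.}, 28(5):1260--1320, 2018.

\bibitem{ghysharpe90}
\'E.~Ghys and P.~de~la Harpe, editors.
\newblock {\em Sur les groupes hyperboliques d'apr\`es {M}ikhael {G}romov}, volume~83 of {\em Progress in Mathematics}.
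\newblock Birkh\"auser, 1990.

\bibitem{gouezel14}
S.~Gou\"ezel.
\newblock Local limit theorem for symmetric random walks in {G}romov-hyperbolic groups.
\newblock {\em J. Amer. Math. Soc.}, 27(3):893--928, 2014.

\bibitem{gouezellalley13}
S.~Gou\"ezel and S.~P. Lalley.
\newblock Random walks on co-compact {F}uchsian groups.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 46(1):129--173, 2013.

\bibitem{hmm18}
P.~Ha\"{\i}ssinsky, P.~Mathieu, and S.~M\"uller.
\newblock Renewal theory for random walks on surface groups.
\newblock {\em Ergodic Theory Dynam. Systems}, 38(1):155--179, 2018.

\bibitem{hull16}
M.~Hull.
\newblock Small cancellation in acylindrically hyperbolic groups.
\newblock {\em Groups Geom. Dyn.}, 10(4):1077--1119, 2016.

\bibitem{olshanskii93}
A.~Yu. Ol'shanskii.
\newblock On residualing homomorphisms and {$G$}-subgroups of hyperbolic groups.
\newblock {\em Internat. J. Algebra Comput.}, 3(4):365--409, 1993.

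\bibitem{roblin03}
T.~Roblin.
\newblock Ergodicit\'e et \'equidistribution en courbure n\'egative.
\newblock {\em M\'em. Soc. Math. Fr. (N.S.)}, 95, 2003.

\bibitem{schmidt78}
E.~M. Schmidt.
\newblock {\em Succinctness of descriptions of context-free, regular and finite languages}.
\newblock PhD thesis, Cornell University, 1978.

\bibitem{series81}
C.~Series.
\newblock The infinite word problem and limit sets in {F}uchsian groups.
\newblock {\em Ergodic Theory Dynam. Systems}, 1(3):337--360, 1981.

\end{thebibliography}

\end{document}
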